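# On the Anomalous Exponents of Nonlinear Diffusion with Multiplicative Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unbinding of a one-dimensional growing interface from a wall is studied in a lattice version of the diffusion equation with multiplicative noise. Rigorous bounds on the order-parameter exponents are obtained for soft and hard walls. For an upper wall, $1<\theta\le 35/27$ and $3/2<\beta\le 35/18$. For a lower wall, $\bar\theta<1/3$ and $\bar\beta<1/2$. Both walls are therefore anomalous. The inequalities exclude the value $\theta=1$ given by quadratic depletion near an upper wall, the mean-field value $4/3$, and the exponents given by simple scaling for a lower wall.

---

A positive field that diffuses, is amplified at random and meets a saturating nonlinearity is commonly modelled by

$$\partial_t n=\nabla^2n+a\,n-p\,n^{1+p}+n\,\eta ,\tag{1}$$

where $\eta$ is white noise. In terms of $h=\log n$ this is the KPZ equation with a wall near $h=0$. The wall lies above the interface for $p>0$ and below it for $p<0$, and the interface unbinds at a critical drift $a_c$. The order parameter is $n$ for an upper wall and $\bar n=1/n$ for a lower wall. Its moments decay as $t^{-\theta}$ at $a_c$ and vanish as $|a-a_c|^{\beta}$ in the steady state. Barred exponents refer to the lower wall.

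Muñoz and Hwa [1] found that the two walls define different universality classes. For the lower wall in one dimension they took the scaled height distribution to be flat near the wall, which gives $\bar\theta=1/3$ and $\bar\beta=1/2$. For the upper wall they proposed a depletion law $|h|^\sigma$ with $\sigma\approx2$, which gives $\theta=(1+\sigma)/3\approx1$. The bound $\beta>1$ had been derived for $p=1$ [2], and a later mean-field theory gave $\theta=4/3$ and $\bar\theta=1/3$ [3]. Simulations now indicate $\theta=1.184(10)$, $\bar\theta=0.228(5)$ [4] and $\bar\beta=0.332(5)$ [5], but the exponents have not been calculated [6]. In this paper we prove, for a lattice model, that none of the values $\theta=1$, $\theta=4/3$, $\bar\theta=1/3$ is correct.

The zero-dimensional problem shows what to look for. There $h$ is a reflected random walk, and it touches a lower wall when the time-reversed walk has stayed negative. Wald's identity equates the mean depth of the surviving walks, of order $t^{1/2-\bar\theta}$, to the mean overshoot of the others. The overshoot is bounded, so $\bar\theta=1/2$. In one dimension we shall find a similar identity in which the overshoot grows with time.

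Our model is a deposition rule of the kind simulated in [1], with exponential noise. The sites at time $t$ are $x\in\mathbb Z+t/2$. Starting from $h_0=0$,

$$h_t(x)=\varphi_p\Big(\max_\pm h_{t-1}(x\pm\tfrac12)+a+\eta_t(x)\Big),\qquad \varphi_p(h)=-\frac1p\log(1+e^{-ph}).\tag{2}$$

The variables $1+\eta_t(x)$ are independent exponentials of mean $1/2$. The map $\varphi_p$ is the flow of the nonlinear term of Eq. (1) over a fixed time. The hard walls are $\varphi_{\infty}(h)=\min(h,0)$ and $\varphi_{-\infty}(h)=\max(h,0)$. The free interface has velocity $a$, so $a_c=0$. Since the rule is monotone, $|h_t|$ increases stochastically with $t$, and the steady state is the limit $t=\infty$.

Below, $c$ and $C$ are positive constants that may change from line to line and may depend on $p$ and on the order $m$ of the moment. We prove that there is a $\delta>0$ such that the following hold for $t\ge1$ and $|a|\le1/4$.

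*For an upper wall, $0<p\le\infty$,*

$$c\,t^{-35/27}\le\langle n^m\rangle\le C\,t^{-1-\delta}\quad(a=0),\qquad c\,a^{35/18}\le\langle n^m\rangle\le C\,a^{3(1+\delta)/2}\quad(a>0,\ t=\infty).\tag{3}$$

*The upper bounds hold for all $m>0$, and the lower bounds for $0<m\le p$. For a lower wall, $-\infty\le p<0$, and all $m>0$,*

$$\langle\bar n^m\rangle\ge c\,t^{-1/3+\delta}\quad(a=0),\qquad \langle\bar n^m\rangle\ge c\,|a|^{(1-3\delta)/2}\quad(a<0,\ t=\infty).\tag{4}$$

*For hard walls the contact density obeys the same bounds. Moreover, at $a=0$ the distribution $F(u,t)=\Pr(|h_t(x)|\le u)$ satisfies, for $u\ge0$ and $y=(1+u)/t^{1/3}\le1$,*

$$F\le C\,y^{3+3\delta}\quad\text{(upper wall)},\qquad F\ge c\,y^{1-3\delta}\quad\text{(lower wall)}.\tag{5}$$

The inequalities in the abstract follow, whether the exponents are defined by upper or by lower limits.

We begin by reading Eq. (2) backwards in time. A *profile* $g$ is a function on a time slice that is finite on a finite set, its support, and $-\infty$ elsewhere. One step of free evolution, with fresh noise, is

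$$\mathcal Sg(y)=\max_{x=y\pm1/2}\,[\,g(x)+a+\eta(x)\,].$$

For a hard upper wall and $g\ge0$ on its support, $\max(h_t+g)\ge0$ holds exactly when $\max(h_{t-1}+\mathcal Sg)\ge0$. Negative values of $\mathcal Sg$ may then be deleted, because $h_{t-1}\le0$. The lower wall is treated in the same way with $g\le0$. For both hard walls, therefore,

$$F(u,t)=\Pr(\tau>t),\tag{6}$$

with $\tau$ defined as follows.

- *Upper wall.* Start from the single value $u$ at the origin and delete negative values after each step. Then $\tau$ is the extinction time.
- *Lower wall.* Start from the single value $-u$ and evolve freely. Then $\tau$ is the first time at which the profile is positive somewhere.

Let $G(x,t)$ be the free evolution of the value $0$ at the origin with $a=0$, and let $M_t=\max_xG(x,t)$. Up to centring, $G$ is an exponential last-passage time, and we use two known facts about it. For even $t$, $t^{-1/3}G(0,t)$ converges to the GUE Tracy–Widom law [7]. Also, by the lower-tail bound of [8],

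$$\Pr\big(G(x,t)<-z\,t^{1/3}\big)\le Ce^{-cz}\qquad\text{for } |x|\le\min(2t^{2/3},\,t/4).\tag{7}$$

The exponential noise enters through a local form of Burke's property [9,10]. Put $q(z)=\frac12e^{-|z|}$ and $f(z)=e^{-z}\mathbf 1_{z>0}$. Given numbers $B_y$, define $B^*_x=\min_\pm B_{x\pm1/2}-\eta(x)$. At $a=0$,

$$B\le\mathcal Sg\ \text{ at some site}\iff B^*\le g\ \text{ at some site}.\tag{8}$$

If the two neighbours of $x$ have values $B$ and $B'$, direct substitution gives

$$q(B-B')\times(\text{density of }B^*_x\text{ at }b)=f(B-b+1)\,f(B'-b+1).\tag{9}$$

Integrating over a value $B$ shared by two such factors gives $\int f(B-b+1)f(B-b'+1)\,dB=q(b-b')$. A measure with a factor $q$ on every bond is thus mapped to another such measure. A weight $\chi$ at an end site becomes $\chi^*(b)=\int f(B-b+1)\chi(B)\,dB$.

Let $W$ be a random walk with step density $q$, let $Y=\max(g+W)$, and let $l$ be any site at or to the left of the support. Write $B=v-W$, with $v$ integrated over the real line, so that $B\le g$ somewhere exactly when $v\le Y$. Take $\chi=e^{\alpha b}$ at the left end and $\chi=1$ at the right end. The first becomes $e^{\alpha b}e^{-\alpha}/(1-\alpha)$, and the second is unchanged. Hence the functional

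$$\Phi_\alpha(g)=(1-\alpha^2)^{-l}\big\langle e^{\alpha(Y-W_l)}\big\rangle_W ,$$

which does not depend on $l$, satisfies at $a=0$

$$\langle\Phi_\alpha(\mathcal Sg)\rangle=e^{\operatorname{artanh}\alpha-\alpha}\,\Phi_\alpha(g),\qquad \langle U(\mathcal Sg)\rangle=U(g),\qquad U(g)\equiv\langle Y-W_l\rangle_W.\tag{10}$$

The first identity is a form of the generating-function identity of [11]. The second is its derivative at $\alpha=0$.

Equation (10) controls the spreading of a profile. For an integer $r\ge2$ put $\|g\|_r=\max_x[\,g(x)/r+|x|/r^2\,]$. If $g\ge0$ on its support and $0\le a\le r^{-2}$, then

$$\Pr\Big(\max_{s\le r^3}\|\mathcal S^sg\|_r>4\|g\|_r+z\Big)\le Ce^{-z}.\tag{11}$$

To prove this we may set $a=0$, since the drift adds at most $1$ to the norm. With $\alpha=1/r$, $\Phi_\alpha(\mathcal S^sg)$ is a submartingale whose mean is at most $e\,\Phi_\alpha(g)$ for $s\le r^3$. For any profile, $\Phi_\alpha$ plus its mirror image is at least $e^{\|\cdot\|_r}$. The functional $\Phi_\alpha$ is subadditive under pointwise maxima, and it is at most $C$ for the zero profile on $[0,r^2]$. Covering the support by $2X+2$ such blocks, where $X=\|g\|_r$, gives $\Phi_\alpha(g)\le C(1+X)e^{3X}\le Ce^{4X}$. Doob's inequality now yields (11).

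We also need to know that conditioning on survival does not change the size of a profile. Choose an even $r_0\in[u+4,u+6]$ and set $r_k=8^kr_0$. Let $t_k=r_k^3$ for $k\ge0$ and $t_{-1}=0$, and call $[t_{k-1},t_k]$ the $k$th slab. Suppose that

$$0\le X_k\le\tfrac12X_{k-1}+\xi_k,\qquad X_{-1}=0,\tag{12}$$

where $\xi_k\ge0$ is determined at time $t_k$ and has tail at most $Ce^{-cz}$ given the past at time $t_{k-1}$. Then $X_k\le C+\sum_j2^{-j}(\xi_{k-j}-j^2)_+$. Apply Jensen's inequality to the cube, and in the $j$th term replace the event $\tau>t_{k-1}$ by the larger event $\tau>t_{k-j-1}$. With $P_k=\Pr(\tau>t_k)$, this gives

$$\langle(1+X_k)^3;\ \tau>t_{k-1}\rangle\le C\sum_{j=0}^ke^{-cj^2}P_{k-j-1}.$$

Take $\kappa=3$ for the upper wall and $\kappa=1$ for the lower wall. The last bound then implies

$$r_k^\kappa\,\langle(1+X_k)^3;\ \tau>t_{k-1}\rangle\le C\hat\pi_k,\qquad \pi_k\equiv r_k^\kappa P_k,\qquad \hat\pi_k\equiv\sum_{j=0}^k2^{-j}\pi_{k-j-1}.\tag{13}$$

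We now turn to the upper wall, and first construct a positive functional of the profile that decreases at a constant rate. The function $\psi(b)=b+2$ satisfies $\int_{-1}^\infty q(b-b')\psi(b')\,db'=\psi(b)$ for $b>-1$. Let $\nu$ be the infinite measure on sequences $B>-1$ that has a factor $q$ on every bond and a factor $\psi$ at each end. It is a Markov chain with one-site measure $\psi^2db$ and transition density $q(b-b')\psi(b')/\psi(b)$. Define

$$V(g)=\nu\,(B\le g\text{ at some site}).$$

We claim that for every nonempty profile with $g\ge0$ on its support, at $a=0$,

$$\langle V(\mathcal Sg)\rangle\le V(g)-\tfrac13 .\tag{14}$$

By (8), the left side is $\nu^*(B^*\le g\text{ at some site})$, where $\nu^*$ is the image of $\nu$. We use (9) and integrate each $B$ over $(-1,\infty)$ only. With $b_+=\max(b,0)$, the bond and end factors of $\nu^*$ are

$$e^{b-b_+}\,q(b_+-b'_+)\,e^{b'-b'_+}\qquad\text{and}\qquad e^{b-b_+}\,\psi(b_+).$$

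Each site appears in two factors, and $\int_{-\infty}^0e^{2b}db=\frac12$. Hence $B^*_+$ is a Markov chain whose one-site measure is $\psi^2db$ on $b>0$ plus an atom of mass $2$ at $0$. A step of this chain is a step of $\nu$ followed by taking the positive part.

Since $q$ is log-concave, the transition law of $\nu$ increases stochastically with its starting point. Two chains started from the same $b>0$ can therefore be coupled so that $B^*_+\ge B$ at all subsequent sites. Start them at the leftmost site of the support. As $g\ge0$, if $B^*$ hits $g$ then so does $B$. Starting values $b\le0$ hit at once. They have mass $2$ under $\nu^*$ and mass $\int_{-1}^0\psi^2=7/3$ under $\nu$. This proves (14).

Deleting negative values only lowers $V$, so (14) already gives the sum rule

$$\sum_{t\ge0}F(u,t)=\langle\tau\rangle\le(u+2)^3-1\qquad(a=0).$$

To gain a power of $t$ we apply (14) on every scale. In the representation $B=v-W$ with $W_l=0$, only $-1<v\le Y$ contributes to $V$, and the end weights are at most $Y+\max|W|+2$. For $g\ge0$, $X=\|g\|_r$ and $0\le a\le1$, it follows that

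$$V(g)\le Cr^3(1+X)^3,\qquad V(g+a)-V(g)\le Ca\,r^2(1+X)^2.\tag{15}$$

Fix $J$ and suppose $0\le a\le r_J^{-2}$. For $k\le J$, let $X_k$ be the largest value of $\|g_s\|_{r_k}$ in slab $k$ for the process with deletion, counting the empty profile as $0$. Since $\|g\|_{8r}\le\|g\|_r/8$, Eq. (11) gives (12). A step with drift is a step without drift applied to $g+a$. Summing (14) from $t_k$ to $t_J$ and using (13) and (15), we obtain

$$\sum_{j=k+1}^J\pi_j\le C\hat\pi_k+Ca\,r_J^2\sum_{j=k+1}^J\hat\pi_j ,\qquad 0\le k<J.\tag{16}$$

This inequality improves itself, in the manner of Gehring's lemma [12]. Multiply by $(\zeta-1)\zeta^k$, where $1<\zeta\le3/2$, and sum over $k$. With $\Gamma=\sum_{j=-1}^J\zeta^j\pi_j$ we have $\sum_{k\le J}\zeta^k\hat\pi_k\le6\Gamma$, so that

$$\sum_{j=0}^J(\zeta^j-1)\pi_j\le C\,(\zeta-1+a\,r_J^2)\,\Gamma .$$

Fix $\zeta$ so close to $1$, and take $a\,r_J^2$ so small, that the right side is at most $\Gamma/4$. Since $\zeta^j-1\ge\zeta^j/2$ for all but boundedly many $j$, the left side is at least $\Gamma/2-Ct_0$. Hence $\zeta^J\pi_J\le Ct_0$. Writing $\zeta=512^\delta$ and using the monotonicity of $F$ in $t$,

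$$F(u,t)\le C\big[(1+u)^3/t\big]^{1+\delta}\qquad\text{for }0\le a\le c\,t^{-2/3}.\tag{17}$$

This proves the first half of (5). Integrating against $me^{-mu}du$ gives the upper bounds in (3) for the hard wall, with $t$ of order $a^{-3/2}$ for the steady state. They hold for soft walls too, because $\varphi_p\le\varphi_\infty$.

The lower bounds in (3) come from counting records along an optimal path. Records have long been used to estimate persistence probabilities [13]. Put $I_t=\langle n_t^p\rangle$, understood for $p=\infty$ as the contact density. Since $n\le1$, it suffices to bound $I_t$ from below.

We work on a ring of $N\ge4$ sites, which can only lower $I_t$. The reason is the covering argument of percolation theory [14]. Read backwards, $h_t(x)\ge-u$ says that a credit $u$, updated along some path by an increasing rule, is never exhausted. At each step, only the largest credit at each ring site matters. Assign to that site the noise at the point of the line reached by lifting the path that carries this credit. These points are distinct and are determined by the earlier steps, so the ring receives independent noise. Survival on the ring then implies survival on the line.

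Call a ring profile a *bridge* if its increments have joint density proportional to $\prod q$. By (9), the rule (2) without a wall preserves this law. Take independent bridges $H_0$ and $\tilde H_{T+1}$, and let $\gamma$ be the nearest-neighbour path that maximizes

$$H_0(\gamma_0)+A_T+\tilde H_{T+1}(\gamma_{T+1}),\qquad A_t=\sum_{s=1}^t[\,a+\eta_s(\gamma_s)\,].$$

Evolve $H$ forwards and $\tilde H$ backwards without a wall. Then $\gamma_t$ maximizes $H_t(x)+\tilde H_{t+1}(x\pm\frac12)$ for one of the two signs, and $\tilde H_{t+1}$ is a bridge independent of $H_0$ and of the noise up to time $t$. Given these, the probability that $\gamma_t=x$ is at most $2w_t(x)$, where

$$w_t(x)=\Pr\nolimits_W\big(H_t+W\text{ is maximal at }x\big)$$

and $W$ is an independent bridge.

Define $R_t=p^{-1}\log\sum_{s=0}^te^{pA_s}$, which is the running maximum of $A$ when $p=\infty$. With $z=A_t-R_{t-1}\le a+\eta_t(\gamma_t)$ we have $A_t-R_t=\varphi_p(z)$. By induction, $h_t(\gamma_t)\ge A_t-R_t$. Therefore

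$$R_t-R_{t-1}=z-\varphi_p(z)\le C\,[\,2+\eta_t(\gamma_t)\,]\,n_t(\gamma_t)^p .$$

Summing over the position of $\gamma_t$ and applying Hölder's inequality,

$$\langle R_t-R_{t-1}\rangle\le CN\,\big\langle[(2+\eta)\,w]^{19}\big\rangle^{1/19}\,I_t^{18/19}.\tag{18}$$

The moment $\langle w^{19}\rangle$ is the probability that the nineteen sums $H+W^i$ all peak at $x$. This is the problem of one prey and nineteen predators [15]. By the local limit theorem, the $\lfloor N/4\rfloor$ increments of a bridge on each side of $x$ have joint density at most $C$ times that of independent steps. So $\langle w^{19}\rangle$ is at most $C$ times the square of the probability that a twenty-dimensional walk stays for $\lfloor N/4\rfloor$ steps in the cone $z_0+z_i\le0$, $i=1,\dots,19$.

Projecting out the line that this cone contains leaves a convex cone in $\mathbb R^{19}$. It occupies $1/20$ of the solid angle, because it is the event that $-z_0$ is the largest of twenty exchangeable Gaussians. A centred walk with isotropic covariance and finite moments stays in such a cone for $s$ steps with probability $O(s^{-\mu/2})$ [16]. Here $\mu(\mu+17)$ is the lowest Dirichlet eigenvalue of the spherical section of the cone.

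Among spherical domains of given area, a cap has the smallest eigenvalue [17]. The polynomial $z_1(7z_1^2-|z|^2)$ is harmonic in $\mathbb R^{19}$, so the circular cone $z_1>|z|/\sqrt7$ has $\mu=3$. Its fraction of the solid angle is

$$\frac12\Big[1-\frac1{\sqrt7}\sum_{k=0}^8\binom{2k}{k}\Big(\frac3{14}\Big)^k\Big]=0.0501\ldots>\frac1{20}.$$

Our cone therefore has $\mu>3$, and $\langle w^{19}\rangle\le CN^{-\mu}$. Truncating $\eta$ at $C\log N$ shows that the nineteenth moment in (18) is at most $CN^{-3}$. Thus

$$\langle R_t-R_{t-1}\rangle\le CN^{16/19}I_t^{18/19}.\tag{19}$$

For $a>0$ take $N=\lceil1/a\rceil$. The sum of the absolute increments of a bridge has a gamma law of mean $N-1$. The spatial average of $H$ therefore rises at mean rate $a-\frac12+\frac12(1-1/N)\ge1/(2N)$. Since $R_T\ge A_T=H_T(\gamma_T)-H_0(\gamma_0)$, we get $\langle R_T\rangle\ge T/(2N)-C_N$, with $C_N$ independent of $T$. Summing (19) and letting $T\to\infty$ gives $I_\infty\ge cN^{-35/18}$, the steady-state lower bound in (3).

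For $a=0$ take $T=r^3$ and $N=Kr^2$, with $r$ large and even. By the Tracy–Widom limit, with probability at least $c$ some path on the line returns to its starting site after $T$ steps with weight at least $3r$. If such a path reaches distance $N/3$, then its initial part or its reversed final part reaches that distance with nonnegative weight. By (11) this has probability at most $Ce^{-K/3}$. We fix $K$ so large that, with probability at least $c/2$, the path fits on the ring.

Independently, with probability bounded below, neither bridge exceeds its value at the corresponding end of this path by more than $r$. This follows from convergence to the Brownian bridge. On these events optimality gives $A_T\ge r$, and so $\langle R_T\rangle\ge cr$.

Next let $T'=r'^3$. Lift the ring to the line as above, cut the starting sites into blocks of length $r'^2$, and apply (11) to each block. This gives $\langle R_{T'}\rangle\le Cr'\log(2+N/r'^2)$, which is less than half of the bound on $\langle R_T\rangle$ if $r/r'$ is a large enough constant. Summing (19) over $T'<t\le T$, and recalling that $I_t$ decreases, we find

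$$cr\le Cr^3\,r^{32/19}\,I_{T'}^{18/19}.$$

Hence $I_{T'}\ge cT'^{-35/27}$, and the proof of (3) is complete.

We next treat the lower wall, starting at $a=0$. To cover soft walls as well, take $g_s=G(\cdot,s)-u+D\log(1+s)$ with $D\ge0$, and let $\tau$ be the first time at which $\max g_s>0$. The hard wall corresponds to $D=0$. By (10), $U(g_s)-D\log(1+s)$ is a martingale. Stopping it at $\min(\tau,t_J)$ gives the analogue of Wald's identity,

$$\langle-U(g_{t_J});\ \tau>t_J\rangle=u+\langle U(g_\tau);\ \tau\le t_J\rangle-D\,\langle\log(1+\min(\tau,t_J))\rangle.\tag{20}$$

Note that $U(g)\ge\max g$, so the overshoot $U(g_\tau)$ is positive.

Both sides of (20) are estimated from lower bounds on $g$ at two sites. Define the *loss* between two space-time points as the negative part of the best path sum between them. Let $r_k\xi_k$ be the sum of three quantities:

1. the largest loss from $(0,t_{k-1})$ to $(x_s,s)$, for $s$ in slab $k$ and $x_s\in\{0,\frac12\}$;
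2. for $k\ge1$, the same quantity with both endpoints shifted by $r_{k-1}^2$;
3. the loss from $(0,t_{k-1})$ to $(r_k^2,t_k)$.

We add $u$ to $r_0\xi_0$. The $\xi_k$ are independent and have uniform exponential tails. For the third quantity this is (7). For the first two, split the time interval according to the binary expansion of its length, using at most one piece of each dyadic size. There are $O(2^j)$ possible pieces of length about $2^{-j}t_k$. By (7), outside an event of probability $Ce^{-cz}$, each of them loses less than $C(z+j+1)2^{-j/3}r_k$, for all $j$. These bounds are summable, and a final odd step loses at most $1$.

Thus $X_k=\sum_{j\le k}8^{j-k}\xi_j$ satisfies (12). Concatenating paths shows that throughout slab $k\ge1$ we have $g_s\ge-r_kX_k$ at two sites a distance $r_{k-1}^2$ apart. By (13), the left side of (20) is at most $C\hat\pi_J$.

Now suppose that $t_{k-1}<\tau\le t_k$ with $k\ge1$, and that $X_k\le K$. At time $\tau$ the profile is positive at some site. One of the two sites just mentioned lies at a distance $\ell\ge r_{k-1}^2/2$ from it. Keeping only these two terms in the maximum that defines $U$,

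$$U(g_\tau)\ge\big\langle(W_\ell-W_0-Kr_k)_+\big\rangle_W\ge c_K\,r_k,\tag{21}$$

by the central limit theorem. The overshoot is therefore of the same order as the height fluctuations.

By (13) and Markov's inequality, $r_k$ times the probability of this event is at least $8\pi_{k-1}-\pi_k-C\hat\pi_k/K$. Put $\Gamma_J=\sum_{k=-1}^{J-1}\pi_k$, so that $\sum_{k\le J}\hat\pi_k\le2\Gamma_J$. Taking $K=2C$ and summing over $1\le k\le J$, these lower bounds add up to at least

$$6\Gamma_J-7\pi_{-1}-\pi_J .$$

The term $u$ in (20), together with the contribution of $\tau=1$, is at least $u+\langle(\eta-u)_+\rangle\ge c\,\pi_{-1}$. After decreasing $c_K$ if necessary, this absorbs the term $7\pi_{-1}$. The last term of (20) has size at most $CD\,\Gamma_J(\log r_0)/r_0$. It vanishes for $D=0$, and otherwise it is less than $c_K\Gamma_J$ once $u$ exceeds some $u_0(D)$. Finally, $\pi_J\le8\pi_{J-1}\le8\hat\pi_J$. Equation (20) thus gives

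$$\Gamma_J\le C\hat\pi_J .\tag{22}$$

Choose an integer $i\ge1$ with $C2^{-i}\le1/2$. The terms with $j\ge i$ in $\hat\pi_J$ can be absorbed into the left side of (22). Since $\pi_{k+1}\le8\pi_k$, the remaining terms are at most a constant times $\pi_{J-i}$. Hence $\pi_k\ge c\,\Gamma_{k+i}\ge c\,\Gamma_k$ for all $k\ge0$. It follows that $\Gamma_{k+1}\ge(1+c)\Gamma_k$ and $\pi_k\ge c(1+c)^kr_0$. With $512^\delta=1+c$,

$$\Pr(\tau>t)\ge c\,\big[(1+u)^3/t\big]^{1/3-\delta}\qquad\text{for }t\ge(1+u)^3.\tag{23}$$

We take $\delta$ to be the smaller of the values in (17) and (23).

For $D=0$, Eq. (23) proves the second half of (5), and with $u=0$ it proves the first bound in (4) for the hard wall. For a soft wall, iterating (2) shows that $e^{|p|h_t}$ is stochastically smaller than

$$\sum_{s=0}^te^{|p|(M_s+as)}.\tag{24}$$

Take $D=2/|p|$ and $u=u_0(D)$. On the event $\tau>t$ the sum is at most $e^{|p|u}\sum_s(1+s)^{-2}$, so $\bar n\ge c$ with the probability given in (23).

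For $a<0$ take $T=r^3$ with $r=\lceil K|a|^{-1/2}\rceil$. Apply (11) at the scales $2^{j+1}r$, $j\ge0$. The event that $M_s\le|a|s/2$ for all $s>T$ then fails with probability at most $C\sum_j\exp(-K^24^j/4)$, which is below $1/2$ for large $K$. This event and the event $\tau>T$ both decrease with the noise. By Harris's inequality [18], their intersection has probability at least $cT^{-1/3+\delta}$. On it, $M_s+as\le0$ for all $s$ in the hard-wall case $u=D=0$, while for a soft wall (24) is bounded uniformly in $t$ and $a$. This proves the second bound in (4).

Equation (5) shows how the height distribution departs from the forms proposed in [1]. If the scaled density behaves as $y^\sigma$ near the wall, then $\sigma>2$ for an upper wall and $\sigma<0$ for a lower wall. The upper wall repels the interface more strongly than the quadratic law allows. At the lower wall the scaled density is unbounded, because the overshoot (21) accumulates over all scales, whereas in zero dimensions it stays finite.

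In summary, for the model (2) we have proved

$$\bar\theta<\tfrac13,\qquad 1<\theta\le\tfrac{35}{27},\qquad \bar\beta<\tfrac12,\qquad \tfrac32<\beta\le\tfrac{35}{18}.$$

These bounds are consistent with the simulations [4,5], and they rule out the simple-scaling description of the lower wall. We have not evaluated $\delta$ or determined the exponents exactly. The proofs use the exponential noise, and their extension to Eq. (1) itself rests on universality, which is not proved here.

---

[1] M. A. Muñoz and T. Hwa, Europhys. Lett. **41**, 147 (1998); cond-mat/9702217.

[2] Y. Tu, G. Grinstein and M. A. Muñoz, Phys. Rev. Lett. **78**, 274 (1997).

[3] F. Ginelli and H. Hinrichsen, cond-mat/0405559.

[4] T. Kissinger, A. Kotowicz, O. Kurz, F. Ginelli and H. Hinrichsen, cond-mat/0503582.

[5] O. Al Hammal, F. de los Santos and M. A. Muñoz, cond-mat/0510038. For earlier numerical evidence against $\bar\theta=1/3$, see M. A. Muñoz, F. de los Santos and A. Achahbar, cond-mat/0304239.

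[6] A. C. Barato, *Nonequilibrium wetting*, arXiv:0908.3068.

[7] K. Johansson, Commun. Math. Phys. **209**, 437 (2000).

[8] M. Ledoux and B. Rider, Electron. J. Probab. **15**, 1319 (2010). Combined with [7], their bound implies that the passage time across an $i\times j$ rectangle of bounded aspect ratio, with mean-one exponential weights, falls below $(\sqrt i+\sqrt j)^2-z(i+j)^{1/3}$ with probability at most $Ce^{-cz}$.

[9] M. Balázs, E. Cator and T. Seppäläinen, Electron. J. Probab. **11**, 1094 (2006).

[10] For local identities of this type, see G. Barraquand, I. Corwin and Z. Yang, arXiv:2306.05983. For invariant laws on a ring, see J. Casse, arXiv:1912.00645.

[11] E. M. Rains, math/0004082; E. Emrah, C. Janjigian and T. Seppäläinen, arXiv:2004.04285.

[12] F. W. Gehring, Acta Math. **130**, 265 (1973).

[13] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[14] I. Benjamini and O. Schramm, Electron. Commun. Probab. **1**, 71 (1996).

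[15] P. L. Krapivsky and S. Redner, cond-mat/9603176; J. Ratzkin and A. Treibergs, math/0505274. For the comparison with circular cones, see E. Ben-Naim and P. L. Krapivsky, arXiv:1306.2990.

[16] D. Denisov and V. Wachtel, Ann. Probab. **43**, 992 (2015), and arXiv:1805.01437, Corollary 2.

[17] E. Sperner, Math. Z. **134**, 317 (1973); S. Friedland and W. K. Hayman, Comment. Math. Helv. **51**, 133 (1976).

[18] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
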